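\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bL}{\overline\Lambda}
\DeclareMathOperator{\vo}{vo}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{Theta Constants and the Tropical Schottky Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical theta constants of a Euclidean lattice are the minima of its
quadratic form on the classes modulo two, and the conorms are their Fourier
coefficients. We prove that a lattice is the lattice of integer flows of a metric
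graph if and only if the characters with non-zero conorm form a cographic matroid.
This answers, in every genus, a question of Chua, Kummer and Sturmfels. More
generally, we prove that the Voronoi cell of a lattice is a zonotope if and only
if all the conorms are non-negative, which was known up to rank five, and that
this can be tested on sixteen theta constants at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flow lattices and matroidal lattices}
A \emph{lattice} $(\Lambda,q)$ is a free abelian group $\Lambda$ of rank $g\geq1$
with a positive definite quadratic form $q(x)=\langle x,x\rangle$ on
$\Lambda_\R=\Lambda\otimes\R$. A finite connected graph $G$ with edge lengths
$\ell_e>0$ has a \emph{lattice of integer flows}, namely $H_1(G,\Z)$ with the form
$\sum_e\ell_ex_e^2$. The corresponding flat torus is the tropical Jacobian of the
metric graph. The tropical Schottky problem asks how to recognize these lattices
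among all the others.

Flow lattices belong to a larger class. A \emph{unimodular system} on $\Lambda$ is
a finite family of non-zero, pairwise non-proportional elements $f_e$ of
$\Lambda^*=\Hom(\Lambda,\Z)$, of rank $g$, in which any $g$ linearly independent
members form a basis of $\Lambda^*$. The linear matroids of such systems are the
simple \emph{regular} matroids. The lattice is called \emph{matroidal} if
\[
 q=\sum_e \ell_e f_e^2
\]
for a unimodular system $(f_e)$ and positive numbers $\ell_e$. These are exactly
the lattices whose Voronoi cell is a zonotope, see~\cite{McM75,Erd99}.

For a flow lattice, the coordinates $x\mapsto x_e$ give a unimodular system once
we discard those which vanish and identify those which agree up to sign. The
linear matroid of the coordinates is the \emph{cographic} matroid of $G$, whose
bases are the complements of the spanning trees. We refer to~\cite{Oxl11} for
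matroid terminology.

\subsection{Theta constants and conorms}
Put $\bL=\Lambda/2\Lambda$, and write $\bar\lambda$ for the class of
$\lambda\in\Lambda$. By a \emph{character} we mean a linear map
$\chi:\bL\to\F_2$. Following Conway and Sloane~\cite{CS92}, define the
\emph{vonorm} of a class $a$ and the \emph{conorm} of a non-zero character $\chi$
by
\[
 \vo(a)=\min_{\bar\lambda=a}q(\lambda),
 \qquad
 \co(\chi)=-\frac1{2^{g-1}}\sum_{a\in\bL}(-1)^{\chi(a)}\vo(a).
\]
Up to normalization, the vonorms are the \emph{tropical theta constants}
of~\cite{CKS19}. Since $\vo(0)=0$, Fourier inversion shows that the conorms are
the unique numbers such that
\begin{equation}\label{eq:inversion}
 \vo(a)=\sum_{\chi:\ \chi(a)=1}\co(\chi)\qquad\text{for all }a\in\bL .
\end{equation}

\subsection{The theta matroid}
Let $E$ be the set of non-zero characters whose conorm does not vanish. Linear
independence over $\F_2$ defines a simple binary matroid $M(q)$ on $E$, the
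\emph{theta matroid} of~\cite{CKS19}. It has rank $g$: by~\eqref{eq:inversion}, a
class killed by all of $E$ has vonorm zero, and so is zero.

We shall prove the following two statements.

\begin{theorem}\label{thm:main}
For any lattice $(\Lambda,q)$, the following are equivalent.
\begin{itemize}
\item[(i)] The lattice is matroidal.
\item[(ii)] All the conorms are non-negative.
\item[(iii)] For every subgroup $H\subseteq\bL$ of order at most $8$ and every
$a\in\bL$,
\[
 \sum_{b\in H}\vo(b)\ \leq\ \sum_{b\in H}\vo(a+b).
\]
\item[(iv)] The matroid $M(q)$ is regular.
\item[(v)] The matroid $M(q)$ has no minor isomorphic to the Fano matroid $F_7$.
\end{itemize}
When they hold, $E$ is the reduction modulo two of a unimodular system
$(f_e)_{e\in E}$ with matroid $M(q)$, and $q=\sum_{e\in E}\co(e)f_e^2$.
\end{theorem}

\begin{theorem}\label{thm:schottky}
A lattice $(\Lambda,q)$ is isometric to the lattice of integer flows of a metric
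graph if and only if $M(q)$ is cographic. In that case one can take any connected
graph with edge set $E$ and cographic matroid $M(q)$, and give the edge $e$ the
length $\co(e)$.
\end{theorem}

Chua, Kummer and Sturmfels~\cite{CKS19} showed that the conorms of a flow lattice
recover its matroid and its edge lengths, and they treated the recognition problem
in genus four. They asked whether, in any genus, a lattice whose theta matroid is
cographic with positive weights must come from a graph.
Theorem~\ref{thm:schottky} gives a positive answer and removes the assumption on
the weights. The equivalence of (i) and (ii) was obtained for $g\leq5$ by Dutour
Sikiri\'c and Kummer~\cite{DK22}, with the help of a computer, and the general
case was left open. A description of a different kind, as a union of cones indexed
by cographic matroids, is due to Brannetti, Melo and Viviani~\cite{BMV11}. It does
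not say whether membership can be read from the theta constants. The difficulty is
that these constants are indexed by classes modulo two, and give no apparent way
of lifting a character to an integral linear form.

Our method comes from Amini's description of the Voronoi cell of a flow
lattice~\cite{Ami10}. There, a flow is decomposed into consistently oriented
circuits, and the Voronoi inequalities of these circuits are compared with a count
of edges, which forces them to be equalities. We run this argument in the opposite
direction, before any graph is available. The set $E$ stands in for the edges, and
the vectors which are shortest in their class stand in for the Eulerian flows. The
new step is to apply it to half the sum of three such vectors.

\section{Proof of Theorem~\ref{thm:main}}

Call $\lambda\in\Lambda$ a \emph{Voronoi vector} if
$q(\lambda)=\vo(\bar\lambda)$. The zero vector is allowed, and every class
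contains a Voronoi vector. For $\lambda\in\Lambda$ and $X\subseteq E$, set
\[
 \supp(\lambda)=\{e\in E\mid e(\bar\lambda)=1\},
 \qquad
 \co(X)=\sum_{e\in X}\co(e).
\]
In this notation, \eqref{eq:inversion} says that
\begin{equation}\label{eq:weight}
 q(\lambda)\geq\co(\supp(\lambda)),
 \quad\text{with equality exactly for Voronoi vectors.}
\end{equation}
No assumption is made on the signs of the conorms unless one is stated.

We use the classical \emph{Delaunay decomposition}. For $x\in\Lambda_\R$, take the
convex hull of the lattice points nearest to $x$. These polytopes are the cells of
a locally finite, $\Lambda$-invariant polyhedral complex covering $\Lambda_\R$,
and the only lattice points in a cell are its vertices. The first lemma is
standard; compare~\cite[Lemma~2]{Ami10}.

\begin{lemma}\label{lem:voronoi}
For $\lambda\in\Lambda$, the following are equivalent: $\lambda$ is a Voronoi
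vector; $\langle\lambda,\mu\rangle\leq q(\mu)$ for all $\mu\in\Lambda$; the points
$0$ and $\lambda$ are vertices of a common Delaunay cell. In particular, the
difference of two vertices of a cell is a Voronoi vector.
\end{lemma}

\begin{proof}
The identity
$q(\lambda-2\mu)-q(\lambda)=4\bigl(q(\mu)-\langle\lambda,\mu\rangle\bigr)$ shows
that the first two conditions are equivalent. They imply that $0$ and $\lambda$
are lattice points nearest to $\lambda/2$. Conversely, if $0$ and $\lambda$ are
both nearest to some point $x$, then for every $\mu\in\Lambda$,
\[
 0\leq q(x-\mu)+q(x-\lambda+\mu)-q(x)-q(x-\lambda)
 =2\bigl(q(\mu)-\langle\lambda,\mu\rangle\bigr).\qedhere
\]
\end{proof}

The next lemma replaces the decomposition of a flow into circuits
in~\cite[Proposition~4]{Ami10}.

\begin{lemma}\label{lem:decomp}
Every $\lambda\in\Lambda$ is a sum of Voronoi vectors $\mu_1,\dots,\mu_k$ such
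that $\langle\lambda,\mu_j\rangle\geq q(\mu_j)$ for all $j$.
\end{lemma}

\begin{proof}
Among all expressions of $\lambda$ as a sum of non-zero lattice vectors $\mu_j$,
choose one with $\sum_jq(\mu_j)$ minimal. This is possible because only finitely
many expressions satisfy $\sum_jq(\mu_j)\leq q(\lambda)$. (For $\lambda=0$ the sum
is empty.)

If $\mu_j$ were not a Voronoi vector, Lemma~\ref{lem:voronoi} would give
$\nu\in\Lambda$ with $\langle\mu_j-\nu,\nu\rangle>0$, and replacing $\mu_j$ by the
two vectors $\nu$ and $\mu_j-\nu$ would lower the sum. If we had
$\langle\mu_i,\mu_j\rangle<0$ for some $i\neq j$, then replacing these two vectors
by $\mu_i+\mu_j$, omitted if it is zero, would also lower the sum. So the $\mu_j$
are Voronoi vectors with non-negative inner products, which gives the required
inequality.
\end{proof}

\begin{lemma}\label{lem:overlap}
Any two Voronoi vectors $\lambda$ and $\mu$ satisfy
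\[
 |\langle\lambda,\mu\rangle|\leq\co\bigl(\supp(\lambda)\cap\supp(\mu)\bigr).
\]
\end{lemma}

\begin{proof}
The support of $\lambda\pm\mu$ is the symmetric difference of the two supports.
Hence~\eqref{eq:weight} gives
$q(\lambda\pm\mu)\geq q(\lambda)+q(\mu)-2\co(\supp(\lambda)\cap\supp(\mu))$, and it
remains to expand the left-hand side.
\end{proof}

\subsection{Half-sums of Voronoi vectors}

\begin{lemma}\label{lem:half}
Let $\lambda_1,\lambda_2,\lambda_3$ be Voronoi vectors with
$\lambda_1+\lambda_2+\lambda_3=2\lambda$ for some $\lambda\in\Lambda$, and let $A$
be the union of their supports. Then $\lambda$ is a sum of Voronoi vectors $\mu$,
each of which satisfies
\[
 \co\bigl(\supp(\mu)\setminus A\bigr)\leq0 .
\]
\end{lemma}

\begin{proof}
The three classes $\bar\lambda_i$ add up to zero, so each element of $A$ lies in
exactly two of the three supports. Let $\mu$ be a term in the decomposition of
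$\lambda$ given by Lemma~\ref{lem:decomp}. By~\eqref{eq:weight} and
Lemma~\ref{lem:overlap},
\begin{align*}
 \co(\supp(\mu))=q(\mu)&\leq\langle\lambda,\mu\rangle
 =\frac12\sum_{i=1}^3\langle\lambda_i,\mu\rangle\\
 &\leq\frac12\sum_{i=1}^3\co\bigl(\supp(\lambda_i)\cap\supp(\mu)\bigr)
 =\co\bigl(A\cap\supp(\mu)\bigr).\qedhere
\end{align*}
\end{proof}

For $X\subseteq E$, let $\Lambda_X$ be the subgroup of $\Lambda$ generated by the
Voronoi vectors whose support is disjoint from $X$. We say that $X$ is
\emph{stable} if, whenever the sum of three such Voronoi vectors lies in
$2\Lambda$, it lies in $2\Lambda_X$. Under condition (ii), the inequality in
Lemma~\ref{lem:half} forces $\supp(\mu)\subseteq A$, so every $X$ is stable.
Condition (iii) is already enough for this.

\begin{lemma}\label{lem:stable}
Condition {\rm(ii)} implies {\rm(iii)}, and {\rm(iii)} implies that every subset
of $E$ is stable.
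\end{lemma}

\begin{proof}
Let $H$ be a subgroup of $\bL$. A character which does not vanish on $H$ takes the
value $1$ on half of each coset of $H$. Therefore~\eqref{eq:inversion} yields
\begin{equation}\label{eq:average}
 d_H(a):=\frac1{|H|}\sum_{b\in H}\bigl(\vo(a+b)-\vo(b)\bigr)
 =\sum_{e\in E:\ e|_H=0,\ e(a)=1}\co(e).
\end{equation}
Condition (iii) says that $d_H\geq0$ when $|H|\leq8$, so it follows from (ii).

Now assume (iii), and take $\lambda_i$, $A$ and $\mu$ as in Lemma~\ref{lem:half}.
It suffices to show that $T=\supp(\mu)\setminus A$ is empty. Let $H$ be the
subgroup generated by the $\bar\lambda_i$. It has order at most $4$, and $T$
consists of the $e\in E$ with $e|_H=0$ and $e(\bar\mu)=1$. Given $c\in\bL$, the
subgroups $H'=H+\F_2\,c$ and $H''=H+\F_2\,(c+\bar\mu)$ have order at most $8$.
By~\eqref{eq:average},
\[
 \sum_{e\in T:\ e(c)=0}\co(e)=d_{H'}(\bar\mu)\geq0,
 \qquad
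 \sum_{e\in T:\ e(c)=1}\co(e)=d_{H''}(\bar\mu)\geq0 .
\]
These two numbers add up to $\co(T)\leq0$, so both vanish. Consequently
\[
 \sum_{e\in T}(-1)^{e(c)}\co(e)=0\qquad\text{for all }c\in\bL .
\]
The functions $c\mapsto(-1)^{e(c)}$ are linearly independent, and $\co(e)\neq0$
for $e\in E$. Thus $T=\emptyset$.
\end{proof}

\subsection{Lifting the characters to linear forms}
Write $\rk(X)$ for the rank of $X$ in $M(q)$.

\begin{lemma}\label{lem:rank}
If $X$ is stable, then $\Lambda_X$ has rank $g-\rk(X)$.
\end{lemma}

\begin{proof}
Let $X^\perp\subseteq\bL$ be the common kernel of the elements of $X$. It has
dimension $g-\rk(X)$, and $\Lambda_X$ is generated by the Voronoi vectors whose
class belongs to $X^\perp$. Define
\[
 \sigma:X^\perp\longrightarrow\Lambda_X/2\Lambda_X
\]
by sending a class to any Voronoi vector in it. Stability, applied to two Voronoi
vectors of the same class and to the zero vector, shows that $\sigma$ is well
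defined. Applied to Voronoi vectors in the classes $a$, $b$ and $a+b$, it shows
that $\sigma$ is additive.

The image of $\sigma$ contains a generating set, so $\sigma$ is surjective. Its
composition with the natural map $\Lambda_X/2\Lambda_X\to\bL$ is the inclusion of
$X^\perp$, so $\sigma$ is injective. Finally, the rank of the free abelian group
$\Lambda_X$ is the dimension of $\Lambda_X/2\Lambda_X$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $e\in E$ be such that $\{e\}$ is stable. Then $e$ is the reduction modulo two
of a form $f_e\in\Lambda^*$ such that, for every Voronoi vector $\lambda$,
\[
 |f_e(\lambda)|=
 \begin{cases}
  1&\text{if }e\in\supp(\lambda),\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $\Lambda_{\{e\}}$ has rank $g-1$, so it is killed by a
surjective homomorphism $f:\Lambda\to\Z$. The reduction of $f$ is a non-zero
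character vanishing on $\ker(e)$, and is therefore equal to $e$. It follows that,
for a Voronoi vector $\lambda$, the integer $f(\lambda)$ is odd if
$e\in\supp(\lambda)$ and is zero otherwise.

Among three distinct integers, two have a non-zero even difference. By
Lemma~\ref{lem:voronoi}, $f$ thus takes at most two values on the vertices of any
Delaunay cell.

Suppose that a Voronoi vector $\lambda$ has $f(\lambda)=k\geq2$. Let $\mathcal D$
be the set of cells on whose vertices $f$ takes precisely the values $0$ and $k$.
Consider the open slab $S=\{x\in\Lambda_\R\mid 0<f(x)<k\}$, and let $U$ be the
part of $S$ covered by the cells of $\mathcal D$. The set $U$ contains $\lambda/2$
by Lemma~\ref{lem:voronoi}, and it is closed in $S$ by local finiteness.

It is also open. Indeed, if $y\in U$, then the smallest cell containing $y$ is a
face of a member of $\mathcal D$, and it has vertices at both levels $0$ and $k$
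because $0<f(y)<k$. Every cell containing $y$ has this cell as a face, and so
belongs to $\mathcal D$. These cells cover a neighborhood of $y$.

Since $S$ is connected, $U=S$. But $S$ contains a lattice point at which $f=1$,
and this point would be a vertex of a cell of $\mathcal D$, a contradiction. As
the set of Voronoi vectors is symmetric, $f_e=f$ has the required property.
\end{proof}

\subsection{Reconstruction of the quadratic form}

\begin{proposition}\label{prop:form}
Suppose that every subset of $E$ is stable. Then the forms $(f_e)_{e\in E}$ of
Lemma~\ref{lem:lift} are a unimodular system with matroid $M(q)$, and
$q=\sum_{e\in E}\co(e)f_e^2$.
\end{proposition}

\begin{proof}
Let $X\subseteq E$. The forms $f_e$ with $e\in X$ vanish on $\Lambda_X$, so by
Lemma~\ref{lem:rank} their rank over $\Q$ is at most $\rk(X)$. It is at least
$\rk(X)$, since rank cannot increase under reduction modulo two. The matroid of
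the $f_e$ is therefore $M(q)$. In particular they have rank $g$, and no two of
them are proportional.

Let $B$ be a basis of $M(q)$, and choose Voronoi vectors $(\lambda_b)_{b\in B}$
whose classes form the dual basis of $\bL$. By Lemma~\ref{lem:lift}, the matrix
$\bigl(f_e(\lambda_b)\bigr)_{e,b\in B}$ is diagonal with entries $\pm1$. So the map
$(f_e)_{e\in B}:\Lambda\to\Z^B$ is surjective, hence bijective. This proves that
the system is unimodular.

Put $q'=\sum_e\co(e)f_e^2$. For every Voronoi vector $\lambda$,
Lemma~\ref{lem:lift} and~\eqref{eq:weight} give
\[
 q'(\lambda)=\co(\supp(\lambda))=q(\lambda).
\]
Take a $g$-dimensional Delaunay cell with a vertex at $0$, and linearly
independent vertices $\nu_1,\dots,\nu_g$ of it. By Lemma~\ref{lem:voronoi}, the
forms $q$ and $q'$ agree on all the $\nu_i$ and all the $\nu_i-\nu_j$. They have
the same Gram matrix in the basis $(\nu_i)$ of $\Lambda_\R$, so $q=q'$.
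\end{proof}

\subsection{Signs of the conorms}
It remains to relate (ii) to (i) and to (v). The first of the two lemmas below is
the known direction, see~\cite{CKS19,DK22}. We include its short proof.

\begin{lemma}\label{lem:easy}
Let $q=\sum_i\ell_if_i^2$, where $(f_i)$ is a unimodular system and $\ell_i>0$.
Then reduction modulo two identifies the matroid of $(f_i)$ with $M(q)$, and the
reduction of $f_i$ has conorm $\ell_i$.
\end{lemma}

\begin{proof}
A linearly independent subfamily of $(f_i)$ extends to a basis of $\Lambda^*$, so
it stays independent modulo two. Thus the reductions $\bar f_i$ have the same
matroid as the $f_i$. In particular they are non-zero and distinct.

Given $\lambda\in\Lambda$, the inequalities
$\lfloor f_i(\lambda)/2\rfloor\leq f_i(x)\leq\lceil f_i(\lambda)/2\rceil$ define a
polytope containing $\lambda/2$. At a vertex $\mu$ of this polytope, $g$
independent forms $f_i$ take integer values, so $\mu\in\Lambda$. All the numbers
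$f_i(\lambda-2\mu)$ then lie in $\{0,\pm1\}$. Their parities depend only on
$\bar\lambda$, so $\lambda-2\mu$ is shortest in its class, and
\[
 \vo(\bar\lambda)=\sum_{i:\ \bar f_i(\bar\lambda)=1}\ell_i .
\]
The uniqueness in~\eqref{eq:inversion} finishes the proof.
\end{proof}

For the second lemma we need Seymour's max-flow min-cut theorem~\cite{Sey77},
which we state in dual form. \emph{Let $M$ be a binary matroid with no $F_7$
minor, and let $e$ be an element which is neither a loop nor a coloop. If every
circuit containing $e$ has at least $k+1$ elements, then there are $k$ cocircuits
which contain $e$ and are pairwise disjoint outside $e$.} When $M$ is cographic,
which is the only case needed for Theorem~\ref{thm:schottky}, this is Menger's
theorem.

\begin{lemma}\label{lem:sign}
If $M(q)$ has no $F_7$ minor, then all the conorms are non-negative.
\end{lemma}

\begin{proof}
Let $e\in E$. There are cocircuits $C$ and $C'$ of $M(q)$ with $C\cap C'=\{e\}$.
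Indeed, if $e$ is a coloop we take $C=C'=\{e\}$. Otherwise Seymour's theorem
applies with $k=2$, because $M(q)$ is simple.

A cocircuit of $M(q)$ is the complement in $E$ of a hyperplane in the space of
characters, so it has the form $\{\chi\in E\mid\chi(a)=1\}$ for some $a\in\bL$.
Hence $C$ and $C'$ are the supports of two Voronoi vectors, and
Lemma~\ref{lem:overlap} gives $\co(e)\geq0$.
\end{proof}

We can now assemble the proof of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:stable}, (ii) implies (iii). By the same lemma and
Proposition~\ref{prop:form}, (iii) implies (iv). Condition (iv) implies (v),
because regularity passes to minors and $F_7$ is not regular. By
Lemma~\ref{lem:sign}, (v) implies (ii). So these four conditions are equivalent.

When they hold, the coefficients in Proposition~\ref{prop:form} are positive,
which gives (i) and the last assertion of the theorem. Finally, (i) implies (ii)
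by Lemma~\ref{lem:easy}. \qed

\section{Recovering the graph and the lattice}

To pass from the matroid back to the lattice, we use Camion's theorem: \emph{two
totally unimodular matrices with the same zero pattern differ by changing the
signs of some rows and some columns} (\cite{Cam65}; see
also~\cite[Chapter~10]{Oxl11}). It has the following well-known consequence.

\begin{lemma}\label{lem:unique}
Let $(f_e)$ and $(f'_e)$ be unimodular systems on $\Lambda$ and $\Lambda'$, with
the same index set and the same matroid. Then there is an isomorphism
$\varphi:\Lambda\to\Lambda'$ such that $f'_e\circ\varphi=\pm f_e$ for all $e$.
\end{lemma}

\begin{proof}
Fix a basis $B$ of the matroid. For $e\notin B$, write
$f_e=\sum_{b\in B}N_{eb}f_b$ and $f'_e=\sum_{b\in B}N'_{eb}f'_b$. Each minor of
$N$ or $N'$ is, up to sign, the determinant of $g$ members of the corresponding
system, so both matrices are totally unimodular. In each of them, the entry
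$(e,b)$ is non-zero exactly when $(B\setminus\{b\})\cup\{e\}$ is a basis. Camion's
theorem gives signs such that $N'_{eb}=\varepsilon_e\varepsilon_bN_{eb}$. Define
$\varphi$ by $f'_b\circ\varphi=\varepsilon_bf_b$ for $b\in B$. Then
$f'_e\circ\varphi=\varepsilon_ef_e$ for $e\notin B$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schottky}]
Suppose that $(\Lambda,q)$ is a flow lattice. By Lemma~\ref{lem:easy}, $M(q)$ is
obtained from the cographic matroid of the graph by deleting its loops and all but
one element of each parallel class. So $M(q)$ is cographic.

Conversely, let $G$ be a connected graph with edge set $E$ and cographic matroid
$M(q)$. This matroid is regular, so Theorem~\ref{thm:main} gives
$q=\sum_e\co(e)f_e^2$, where $\co(e)>0$ and $(f_e)$ is a unimodular system with
matroid $M(q)$. The coordinates $x_e$ on $H_1(G,\Z)$ form another unimodular
system with this matroid. Lemma~\ref{lem:unique} provides an isomorphism
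$\Lambda\to H_1(G,\Z)$ which carries $q$ to $\sum_e\co(e)x_e^2$.
\end{proof}

Conway and Sloane~\cite{CS92} conjectured that a lattice is determined by its
vonorms, and this was verified up to rank five~\cite{DK22}. We obtain it in every
rank as soon as one of the two lattices being compared is matroidal.

\begin{corollary}
Let $(\Lambda,q)$ be a matroidal lattice and let $(\Lambda',q')$ be any lattice.
Every isomorphism $\Lambda/2\Lambda\to\Lambda'/2\Lambda'$ which preserves the
vonorms is induced by an isometry $\Lambda\to\Lambda'$.
\end{corollary}

\begin{proof}
The isomorphism identifies the conorms and the theta matroids of the two lattices.
In particular, both satisfy (ii). By Theorem~\ref{thm:main}, we have
$q=\sum_e\co(e)f_e^2$ and $q'=\sum_e\co(e)(f'_e)^2$ for two unimodular systems
with the same matroid. The map $\varphi$ of Lemma~\ref{lem:unique} is then an
isometry. It induces the given isomorphism, because $f_e$ and $f'_e$ both reduce
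to $e$ and $E$ spans the space of characters.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:schottky} justifies, in every genus, the use of the theta matroid
to recognize tropical Jacobians, as suggested in~\cite{CKS19}. One solves $2^g$
closest vector problems, takes a Fourier transform, and tests whether the dual of
the resulting binary matroid is graphic~\cite{Tut60}.

\subsection*{Two-torsion points of flat tori}
Theorem~\ref{thm:main} can be read as a statement in metric geometry. Let $J[2]$
be the group of two-torsion points of the flat torus $J=\Lambda_\R/\Lambda$, with
the distance induced from $J$.

\begin{corollary}
The following are equivalent: the Voronoi cell of $\Lambda$ is a zonotope; $J[2]$
embeds isometrically in a Euclidean space; every subgroup of $J[2]$ of order at
most $16$ does so.
\end{corollary}

\begin{proof}
Identify $J[2]$ with $\bL$. The squared distance between $a$ and $b$ is then
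$\vo(a+b)/4$. Under (ii), send $a$ to the point of $\R^E$ whose coordinate at $e$
is $\frac12\sqrt{\co(e)}$ if $e(a)=1$, and $0$ otherwise. This is an isometric
embedding by~\eqref{eq:inversion}.

Conversely, let $H$ be a subgroup of order at most $8$, let $a\notin H$, and let
$b\mapsto P_b$ be an isometric embedding of the subgroup $H\cup(a+H)$. Put $s_b=1$
on $H$ and $s_b=-1$ on $a+H$. Since $\sum_bs_b=0$,
\[
 \frac{|H|}2\sum_{b\in H}\bigl(\vo(b)-\vo(a+b)\bigr)
 =\sum_{b,b'}s_bs_{b'}\|P_b-P_{b'}\|^2
 =-2\Bigl\|\sum_bs_bP_b\Bigr\|^2\leq0 .
\]
This is (iii), the case $a\in H$ being trivial.
\end{proof}

\subsection*{Lattices with negative conorms}
Part of the argument applies to every lattice: a large enough conorm always comes
from a family of parallel hyperplanes which no Delaunay cell crosses.

\begin{proposition}\label{prop:large}
Let $\eta$ be the sum of the absolute values of the negative conorms. If
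$\co(e)>\eta$, then $e$ lifts to a form in $\Lambda^*$ which takes only the values
$0$ and $\pm1$ on Voronoi vectors.
\end{proposition}

\begin{proof}
Every subset $T$ of $E$ containing $e$ has $\co(T)\geq\co(e)-\eta>0$. So, in
Lemma~\ref{lem:half}, $e\notin A$ implies $e\notin\supp(\mu)$. Thus $\{e\}$ is
stable, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{remark}
In the root lattice $D_4$, twelve classes have vonorm $2$. The three other
non-zero classes have vonorm $4$, and together with $0$ they form a subgroup $H$.
The vonorms add up to $12$ on $H$ and to $8$ on each other coset, so (iii) already
fails for a subgroup of order $4$. For subgroups of order at most $2$, the
inequality in (iii) holds in every lattice, by Lemma~\ref{lem:overlap}. We do not
know whether $8$ can be replaced by $4$ in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
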